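\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\HH{\mathcal{H}}
\newcommand\kk{\mathbb{K}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\eps{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[On the resurgence of cover ideals]{On the resurgence of cover ideals: an elementary proof and an exact formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite simple graph and $J(G)$ its cover ideal. We give a short, self-contained proof of the theorem of Jayanthan, Kumar and Mukundan which bounds the resurgence and asymptotic resurgence of $J(G)$ and gives explicit containments of its symbolic powers in its ordinary powers. The proof rests on one observation: whether a monomial lies in $J(G)^r$ depends only on the sums of its exponents along the edges. The same observation determines the resurgence of $J(G)$ exactly, in terms of the multichromatic numbers of $G$. We also reprove and strengthen their bound for arbitrary squarefree monomial ideals.
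\end{abstract}

\maketitle

\section{Introduction}

This article concerns the \textit{containment problem} for cover ideals. For an ideal $I$ in a polynomial ring, the problem asks for the pairs $(s,r)$ such that the symbolic power $I^{(s)}=\bigcap_{P\in\operatorname{Ass}(I)}(I^sR_P\cap R)$ lies in $I^r$. If $I$ is radical of big height $h$, then $I^{(hr)}\subset I^r$ for every $r$, \cite{ELS,HH}. The room for improvement is measured by the \textit{resurgence} of Bocci and Harbourne \cite{BH} and the \textit{asymptotic resurgence} of Guardo, Harbourne and Van Tuyl \cite{GHV}:
\begin{align*}
\rho(I)&=\sup\Big\{\frac sr : s,r\ge 1,\ I^{(s)}\not\subset I^r\Big\},\\
\rho_a(I)&=\sup\Big\{\frac sr : s,r\ge1,\ I^{(sq)}\not\subset I^{rq}\text{ for all } q\gg0\Big\}.
\end{align*}
By definition, $\rho_a(I)\le\rho(I)$. Grifo \cite{G} asked whether, for fixed $C$, one has $I^{(hr-C)}\subset I^r$ for all large $r$. A recent preprint of Bisui, H\`a and Mahato \cite{BHM} answers this affirmatively for $h\geq2$, by showing that $\rho(I)<h$.

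For the cover ideal $J(G)$ of a graph, Jayanthan, Kumar and Mukundan obtained explicit statements in terms of the chromatic number $\chi(G)$, the clique number $\omega(G)$ and the independence number $\alpha(G)$. Our purpose is to give a simpler proof of their main result on these ideals, \cite[Theorem 1.2]{JKM}. They state it for connected graphs, a hypothesis that we do not need.

\begin{theorem}[Theorem \ref{main}]\label{intro-main}
Let $G$ be a graph on $n$ vertices with at least one edge, and let $c\geq 0$ be an integer. Then
\begin{enumerate}
\item $J(G)^{(2r-2c)}\subset J(G)^r$ whenever $r\ge c\chi(G)$.
\item $J(G)^{(2r-2c-1)}\subset J(G)^r$ whenever $r\ge c\chi(G)+1$.
\item $\displaystyle \max\Big\{2-\frac2{\omega(G)},\,2-\frac{2\alpha(G)}n\Big\}\le\rho_a(J(G))\le\rho(J(G))\le 2-\frac2{\chi(G)}$.
\end{enumerate}
\end{theorem}

In \cite{JKM}, the containments are derived from the structure of the symbolic Rees algebra of $J(G)$ \cite{HHT}, a coloring criterion \cite{FHV}, an argument of DiPasquale and Drabkin \cite{DD} and a propagation principle from \cite{G}. The upper bound then follows by a case analysis. The lower bounds use the resurgence for complete graphs \cite{LM}, a normality theorem \cite{V08}, the results of \cite{DFMS} on asymptotic resurgence, and the Waldschmidt constant. We know of no other proof of the whole theorem. Its asymptotic part has also been reached by polyhedral methods, by Grisalde, Seceleanu and Villarreal \cite{GSV} for the lower bound and through Villarreal's duality theorem \cite{V23}.

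Our proof needs none of these results. We show that if $x^a\in J(G)^r$ and $b_u+b_v\ge a_u+a_v$ on every edge $\{u,v\}$, then $x^b\in J(G)^r$ (Lemma \ref{exchange}). It follows that $J(G)^{(2m)}\subset J(G)^r$ as soon as the single monomial $(x_1\cdots x_n)^m$ lies in $J(G)^r$, and this can be read off from a coloring. The same monomials give the lower bounds by counting degrees.

Since this reduction loses nothing, it also gives exact values. Let $\chi_c(G)$ be the $c$-fold chromatic number and $\chi_f(G)$ the fractional chromatic number (see Section 2).

\begin{theorem}[Theorem \ref{exact}]\label{intro-exact}
Let $G$ be a graph with at least one edge. For $r\ge c\ge1$, we have $J(G)^{(2r-2c)}\subset J(G)^r$ if and only if $r\ge\chi_c(G)$. Moreover,
\[
\rho(J(G))=\sup_{c\ge1}\Big(2-\frac{2c}{\chi_c(G)-1}\Big)
\quad\text{and}\quad
\rho_a(J(G))=2-\frac2{\chi_f(G)}.
\]
\end{theorem}

The formula for $\rho_a$ is not new. It follows by combining \cite{V23}, \cite[Theorem 3.12]{DFMS} and \cite[Theorem 4.6]{BCG}, and it is the algebraic form of Singh's formula for the integrality gap of vertex cover \cite{Si}. To our knowledge, the containment criterion and the formula for $\rho$ are new. Theorem \ref{intro-exact} settles both parts of \cite[Question 4.12]{JKM} on joins of graphs (Remark \ref{join}).

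For hypergraphs, a short induction gives \cite[Theorem 1.1]{JKM} in a stronger form. The bound obtained there is $\rho_a(J(\HH))\le h-1/\chi(\HH)$.

\begin{theorem}[Theorem \ref{hyper}, Proposition \ref{induced}]\label{intro-hyper}
Let $\HH$ be a hypergraph whose cover ideal has big height $h$. Then
\begin{enumerate}
\item $J(\HH)^{(hr-h)}\subset J(\HH)^r$ whenever $r\ge\chi(\HH)$.
\item $\displaystyle\rho_a(J(\HH))\le\rho(J(\HH))\le h-\frac{h}{\max\{\chi(\HH),h\}}\le h-\frac2{\chi(\HH)}$.
\item Neither $\rho$ nor $\rho_a$ increases on passing to an induced subhypergraph.
\end{enumerate}
\end{theorem}

Our arguments have the following antecedents. The translation between colorings and powers of cover ideals is due to Francisco, H\`a and Van Tuyl \cite{FHV}. The rule in Lemma \ref{exchange}, by which vertices give up and acquire colors in a fixed order, adapts the one in Stahl's homomorphism between Kneser graphs \cite{St}. Colors are borrowed in a similar way in channel assignment, \cite{JK,JKMa}, and Theorem \ref{intro-main}(1) is essentially the bound known there for multicoloring a $k$-colorable weighted graph. The induction in Section 4 iterates the pigeonhole argument behind \cite[Proposition 4.15]{DD}. The asymptotic bounds have earlier counterparts that compare integral and fractional vertex covers, due to Hochbaum \cite{Ho} for graphs and to Aharoni, Holzman and Krivelevich \cite{AHK} for colorable hypergraphs. In Theorem \ref{intro-hyper}(2) we therefore claim novelty only for the bound on $\rho$.

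Section 2 fixes the notation. Section 3 treats graphs, and the proof of Theorem \ref{intro-main} consists of its first three statements. Section 4 treats hypergraphs. The results of \cite{JKM} on sums of ideals, clique-sums and edge ideals are not considered here.

\section{Preliminaries}

A \textbf{hypergraph} $\HH$ consists of a finite vertex set $V$ and a non-empty family of subsets of $V$, called edges. Each edge has at least two elements, and no edge contains another. A \textbf{graph} is a hypergraph whose edges have exactly two elements. A set of vertices is a \textbf{cover} if it meets every edge, and is \textbf{independent} if its complement is a cover. We call $\HH$ \textbf{$k$-colorable} if $V$ can be partitioned into $k$ independent sets, some of which may be empty. The least such $k$ is $\chi(\HH)$, and $\chi(\HH)\geq 2$.

For a graph $G$, the largest sizes of a clique and of an independent set are $\omega(G)$ and $\alpha(G)$. The \textbf{$c$-fold chromatic number} $\chi_c(G)$ is the least length of a list of independent sets in which every vertex occurs at least $c$ times. It is subadditive in $c$, and the \textbf{fractional chromatic number} is $\chi_f(G)=\inf_c\chi_c(G)/c=\lim_c\chi_c(G)/c$.

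Let $\kk$ be a field and $R=\kk[x_v:v\in V]$. For $a\in\ZZ_{\ge0}^V$ and $U\subset V$, write
\[
x^a=\prod_{v\in V}x_v^{a_v},\qquad a(U)=\sum_{v\in U}a_v,\qquad x_U=\prod_{v\in U}x_v,\qquad \pi=x_V.
\]
The \textbf{cover ideal} $J=J(\HH)$ is generated by the monomials $x_C$, where $C$ is a cover. In particular, $\pi\in J$. We have $J=\bigcap_eP_e$, where $P_e=(x_v:v\in e)$, so the big height of $J$ is the largest size of an edge. Localizing at the primes $P_e$ gives $J^{(s)}=\bigcap_eP_e^s$. With $J^0=J^{(0)}=R$, the two kinds of powers are thus described by
\begin{align}
x^a\in J^{(s)}&\iff a(e)\ge s\text{ for every edge }e,\label{symb}\\
x^a\in J^{r}&\iff
\begin{array}{l}\text{there are covers $C_1,\dots,C_r$ such that}\\ \text{each $v$ lies in at most $a_v$ of them.}\end{array}\label{ord}
\end{align}
The covers in \eqref{ord} need not be minimal or distinct. Taking the complements of the color classes, we see that
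\begin{equation}\label{color}
\pi^{k-1}\in J^k\quad\text{if $\HH$ is $k$-colorable.}
\end{equation}

\section{Resurgence of cover ideals of graphs}

In this section $G$ is a graph on $n$ vertices and $J=J(G)$. We start with the observation on which the section depends.

\begin{lemma}\label{exchange}
Let $a,b\in\ZZ_{\ge0}^V$ satisfy $b(e)\ge a(e)$ for every edge $e$. If $x^a\in J^r$, then $x^b\in J^r$.
\end{lemma}

\begin{proof}
Choose covers $C_1,\dots,C_r$ for $x^a$ as in \eqref{ord}, and put $d=b-a$. If $d_v<0$, delete $v$ from the first $-d_v$ covers that contain it. If $d_v>0$, add $v$ to the first $d_v$ covers that miss it. In either case, use all such covers if there are too few. Each $v$ lies in at most $b_v$ of the new sets, so it remains to check that these are covers.

Suppose that $u$ is deleted from $C_j$, and let $\{u,v\}$ be an edge. Then $d_v\ge-d_u>0$, so $v$ is never deleted. Every cover that misses $v$ contains $u$, and hence
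\[
|\{i\le j: v\notin C_i\}|\le|\{i\le j:u\in C_i\}|\le-d_u\le d_v.
\]
Thus $v$ either lies in $C_j$ already or is added to it.
\end{proof}

\begin{proposition}\label{test}
Let $m,r\ge0$ and $\eps\in\{0,1\}$. Then $J^{(2m+\eps)}\subset J^r$ if and only if $\pi^mJ^{\eps}\subset J^r$.
\end{proposition}

\begin{proof}
One implication holds because $\pi^mJ^\eps\subset J^{(2m+\eps)}$. For the other, let $x^b\in J^{(2m+\eps)}$. If $\eps=0$, apply Lemma \ref{exchange} with $x^a=\pi^m$. If $\eps=1$, then $C=\{v:b_v>m\}$ is a cover, and we apply the lemma with $x^a=\pi^mx_C$. This is allowed since $a(e)=2m+2\le b(e)$ for the edges inside $C$, and $a(e)=2m+1\le b(e)$ for the others.
\end{proof}

We can now prove the theorem of Jayanthan, Kumar and Mukundan.

\begin{theorem}\label{main}
Let $k=\chi(G)$ and let $c\ge0$ be an integer. Then
\begin{enumerate}
\item $J^{(2r-2c)}\subset J^r$ whenever $r\ge ck$.
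\item $J^{(2r-2c-1)}\subset J^r$ whenever $r\ge ck+1$.
\item $\displaystyle \max\Big\{2-\frac2{\omega(G)},\,2-\frac{2\alpha(G)}n\Big\}\le\rho_a(J)\le\rho(J)\le 2-\frac2k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{color}, $\pi^{r-c}=(\pi^{k-1})^c\,\pi^{r-ck}\in J^r$. Apply Proposition \ref{test}.

(2) In the same way $\pi^{r-1-c}\in J^{r-1}$, so $\pi^{r-1-c}J\subset J^r$. Apply Proposition \ref{test}.

(3) Let $s/r>2-2/k$, and choose $c\geq 0$ with $ck+1\le r\le(c+1)k$. Then $s>2r-2r/k\ge2r-2c-2$, so $J^{(s)}\subset J^{(2r-2c-1)}\subset J^r$ by (2). Hence $\rho(J)\le2-2/k$.

For the lower bounds, let $U$ be a largest clique and $\lambda=1-1/\omega(G)$, or let $U=V$ and $\lambda=1-\alpha(G)/n$. In both cases $\lambda>0$ and every cover contains at least $\lambda|U|$ vertices of $U$. Counting degrees in the variables of $U$, we see that $\pi^m\in J^r$ forces $m\ge\lambda r$. So whenever $0<m/r<\lambda$, we have $\pi^{mq}\in J^{(2mq)}\setminus J^{rq}$ for all $q\ge1$, and thus $\rho_a(J)\ge2m/r$. Letting $m/r$ tend to $\lambda$ gives $\rho_a(J)\ge2\lambda$.
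\end{proof}

This completes the proof of Theorem \ref{intro-main}. If we use $c$-fold colorings in place of an ordinary coloring, the bounds become equalities.

\begin{theorem}\label{exact}
Write $\chi_c=\chi_c(G)$ and $\chi_f=\chi_f(G)$. Then
\begin{enumerate}
\item For $r\ge c\ge1$, $J^{(2r-2c)}\subset J^r$ if and only if $r\ge\chi_c$.
\item $\displaystyle\rho(J)=\sup_{c\ge1}\Big(2-\frac{2c}{\chi_c-1}\Big)$.
\item $\displaystyle\rho_a(J)=2-\frac2{\chi_f}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Taking complements in \eqref{ord} gives, as in \cite{FHV},
\begin{equation}\label{fold}
\pi^{r-c}\in J^r\iff r\ge\chi_c.
\end{equation}
Now use Proposition \ref{test}.

(2) Call the supremum $\sigma$. Since $G$ has an edge, $\chi_c\ge2c$, and letting $c\to\infty$ shows that $\sigma\ge1$. Taking $r=\chi_c-1$ in (1) gives $\rho(J)\ge\sigma$.

Conversely, let $J^{(s)}\not\subset J^r$. To prove that $s/r\le\sigma$, we may assume that $s>r$. Write $s=2m+\eps$ with $\eps\in\{0,1\}$, and put $t=r-\eps$, so that $2m>t$. By Proposition \ref{test}, $\pi^m\notin J^t$. Hence $c=t-m$ is positive, and $t\le\chi_c-1$ by \eqref{fold}. Therefore
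\[
\frac sr=\frac{2m+\eps}{t+\eps}\le\frac{2m}t=2-\frac{2c}t\le2-\frac{2c}{\chi_c-1}\le\sigma.
\]

(3) Let $0<m/r<1-1/\chi_f$ and put $c=r-m$. For all $q\geq 1$ we have $rq<cq\chi_f\le\chi_{cq}$, so $J^{(2mq)}\not\subset J^{rq}$ by (1). Thus $\rho_a(J)\ge2-2/\chi_f$.

Now fix any $c\geq 1$, put $k=\chi_c$, and let $s/r>2(k-c)/k$. For large $q$, the integer $p=\lceil rq/k\rceil$ satisfies $2p(k-c)\le sq$. Since $pk\ge\chi_{pc}$, part (1) gives
\[
J^{(sq)}\subset J^{(2pk-2pc)}\subset J^{pk}\subset J^{rq}.
\]
Hence $\rho_a(J)\le2-2c/\chi_c$ for every $c$, as required.
\end{proof}

\begin{remark}\label{join}
The join $G_1*G_2$ is the disjoint union of $G_1$ and $G_2$ together with all edges between them. After rearranging, \cite[Question 4.12]{JKM} asks whether $1/(2-\rho_a(J(G)))$ and $1/(2-\rho(J(G)))$ are additive under joins.

An independent set of a join lies in one of the two factors, so $\chi_c$ and $\chi_f$ are additive. The first quantity equals $\chi_f(G)/2$, and is therefore additive.

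The second is not. For the $7$-cycle, $\chi_c(C_7)=\lceil7c/3\rceil$ by \cite{St}, so $\rho(J(C_7))=\rho_a(J(C_7))=8/7$. Additivity would give $\rho(J(C_7*C_7))=11/7$. But $\chi(C_7*C_7)=6$, and the term $c=1$ in Theorem \ref{exact}(2) shows that
\[
\rho(J(C_7*C_7))\ge\frac85>\frac{11}7=\rho_a(J(C_7*C_7)).
\]
\end{remark}

\section{Resurgence of cover ideals of hypergraphs}

Lemma \ref{exchange} fails for hypergraphs. If the edges are $\{1,2,4\}$, $\{1,3,4\}$ and $\{2,3,4\}$, then $x_4^2$ and $x_1x_2x_3$ have the same edge sums, but only the first lies in $J^2$. In this section we instead factor out one coloring at a time.

Fix $h,k\ge2$. Call a pair $(s,r)$ of non-negative integers \textbf{admissible} if $J(\HH)^{(s)}\subset J(\HH)^r$ for every $k$-colorable hypergraph $\HH$ whose edges have at most $h$ vertices.

\begin{lemma}\label{peel}
\begin{enumerate}
\item If $s>h(r-1)$, then $(s,r)$ is admissible.
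\item If $(s,r)$ is admissible and $s\ge(h-1)r$, then $(s+h(k-1),\,r+k)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $r=0$ is trivial. If $r\geq 1$ and $x^a\in J(\HH)^{(s)}$, then $C=\{v:a_v\ge r\}$ is a cover by \eqref{symb}, and $x_C^r$ divides $x^a$.

(2) Let $x^a\in J(\HH)^{(s+h(k-1))}$ and $W=\{v:a_v\ge r+k\}$. If $W$ is a cover, we are done. Otherwise, let $\HH'$ consist of the edges that miss $W$, with their union $U$ as its vertex set. Then $x_WJ(\HH')\subset J(\HH)$. Each $v\in U$ lies in an edge that misses $W$, so
\[
a_v\ge s+h(k-1)-(h-1)(r+k-1)\ge k-1.
\]
Put $b_v=a_v-(k-1)$ for $v\in U$. Then $b(e)\ge s$ on the edges of $\HH'$, so $x^b\in J(\HH')^r$ by admissibility. Also $x_U^{k-1}\in J(\HH')^k$ by \eqref{color}. Hence the divisor $x_W^{r+k}x_U^{k-1}x^b$ of $x^a$ lies in $(x_WJ(\HH'))^{r+k}\subset J(\HH)^{r+k}$.
\end{proof}

\begin{theorem}\label{hyper}
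Let $J=J(\HH)$ have big height $h$, and let $k=\max\{\chi(\HH),h\}$. Then
\begin{enumerate}
\item $J^{(hr-h)}\subset J^r$ whenever $r\ge\chi(\HH)$.
\item $J^{(hr-hc-m)}\subset J^r$ whenever $c\ge0$, $0\le m<h$ and $r\ge ck+m$.
\item $\displaystyle\rho_a(J)\le\rho(J)\le h-\frac hk\le h-\frac2{\chi(\HH)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) As $\HH$ is $r$-colorable, we may apply Lemma \ref{peel}(2) to the pair $(0,0)$, with $r$ as the number of colors.

(2) Put $r_0=r-ck\ge m$ and $s_0=hr_0-m$. Then $s_0\ge(h-1)r_0$, and $(s_0,r_0)$ is admissible by Lemma \ref{peel}(1). The step in Lemma \ref{peel}(2) increases $s-(h-1)r$ by $k-h\ge0$, so it can be repeated. After $c$ steps we reach $(hr-hc-m,\,r)$.

(3) Let $s/r>h-h/k$. If $s\ge hr$, then $J^{(s)}\subset J^r$ by Lemma \ref{peel}(1). Otherwise, write $hr-s=hc+m$ with $c\geq 0$ and $0\le m<h$. Then $hc+m<hr/k$, so $r>ck+mk/h\ge ck+m$, and $J^{(s)}\subset J^r$ by (2). Thus $\rho(J)\le h-h/k$. Finally, $h/k=\min\{h/\chi(\HH),1\}\ge2/\chi(\HH)$.
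\end{proof}

\begin{remark}
The bound $h-h/k$ is attained for all $k\ge h\geq 2$. Let $\HH$ consist of all $h$-subsets of a set of $n=k(h-1)$ vertices. Then $\chi(\HH)=k$, every cover has at least $(1-1/k)n$ vertices, and $\pi^m\in J^{(hm)}$. The degree count in the proof of Theorem \ref{main}(3) gives $\rho_a(J)\ge h-h/k$.
\end{remark}

It remains to prove Theorem \ref{intro-hyper}(3). If $U\subset V$ contains an edge, the \textbf{induced subhypergraph} on $U$ consists of the edges contained in $U$. These are the subhypergraphs considered in \cite{JKM}.

\begin{proposition}\label{induced}
If $\HH'$ is an induced subhypergraph of $\HH$, then $\rho(J(\HH'))\le\rho(J(\HH))$ and $\rho_a(J(\HH'))\le\rho_a(J(\HH))$.
\end{proposition}

\begin{proof}
It suffices to show that $J(\HH)^{(s)}\subset J(\HH)^r$ implies $J(\HH')^{(s)}\subset J(\HH')^r$. Let $U$ be the vertex set of $\HH'$ and let $x^a\in J(\HH')^{(s)}$. Then $x^ax_{V\setminus U}^s\in J(\HH)^{(s)}\subset J(\HH)^r$. Intersecting the covers given by \eqref{ord} with $U$ shows that $x^a\in J(\HH')^r$.
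\end{proof}

\end{document}
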